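\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
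\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Optimal holonomy thresholds]{Optimal holonomy thresholds for the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every holonomy representation $H \subsetneq SO(n)$ we find the least $\alpha$ such that a non-flat manifold with restricted holonomy in $H$ can have $\alpha$-nonnegative or $\alpha$-nonpositive curvature operator of the second kind, and we describe the borderline case. Completeness is not needed. For locally irreducible manifolds of dimension $n \neq 14,16,26$, any $\alpha<\frac38(n+2)(n-4)$ forces restricted holonomy $SO(n)$. For non-flat Einstein manifolds of dimension $n \neq 4,5,8$, the optimal bound is $3(n-2)$. We also prove that closed orientable manifolds with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind are rational homology spheres. This constant is optimal as well.
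\end{abstract}

\maketitle

\section*{Introduction}

The curvature of a Riemannian manifold takes values in its holonomy algebra. A reduction of the holonomy group therefore limits how positive or how negative the curvature can be. In this paper we measure this effect exactly for the curvature operator of the second kind.

Let $(M,g)$ be a connected Riemannian manifold of dimension $n \geq 3$. Its curvature tensor acts on symmetric $(0,2)$-tensors by
\begin{align*}
\overline{R} \colon S^2(TM) \to S^2(TM), \quad (\overline{R}h)_{ij} = \sum_{k,l} R_{iklj}h_{kl}.
\end{align*}
The {\em curvature operator of the second kind} $\cR$ is the compression of $\overline{R}$ to the bundle $S^2_0(TM)$ of trace-free tensors, which has rank $N=\frac12(n-1)(n+2)$. Let $\lambda_1 \leq \ldots \leq \lambda_N$ be its eigenvalues and let $1 \leq \alpha \leq N$. One calls $\cR$ {\em $\alpha$-nonnegative} if
\begin{align*}
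\Sigma_\alpha(\cR) = \lambda_1 + \ldots + \lambda_{\lfloor \alpha \rfloor} + (\alpha - \lfloor \alpha \rfloor) \lambda_{\lfloor \alpha \rfloor+1} \geq 0,
\end{align*}
{\em $\alpha$-positive} if the inequality is strict, and {\em $\alpha$-nonpositive} if $-\cR$ is $\alpha$-nonnegative. These conditions get weaker as $\alpha$ grows. They came to prominence with the solution of Nishikawa's conjecture by Cao-Gursky-Tran \cite{CGT}, X.~Li \cite{LiNonneg} and Nienhaus-Petersen-Wink \cite{NPW}.

Nienhaus-Petersen-Wink-Wylie \cite{NPWW} discovered that such conditions restrict the holonomy, even without completeness. They proved that if $\cR$ is $n$-nonnegative or $n$-nonpositive, then $M$ is flat or has restricted holonomy $SO(n)$. For Einstein manifolds they allowed any $\alpha<\frac{3n}{2}\frac{n+2}{n+4}$. Li \cite{LiProducts} extended their first result to $\alpha<n+\frac{n-2}{n}$, which is the value at which $S^{n-1} \times \R$ appears. He also treated the groups $U(m)$, $SO(p)\times SO(n-p)$ and $U(m_1) \times U(m_2)$, see \cite{LiKaehler,LiProducts}.

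We determine which holonomy groups occur for each $\alpha$ in the whole range $1 \leq \alpha \leq N$. \vspace{2mm}

By a {\em holonomy representation} we mean the restricted holonomy group $H \subset SO(n)$ of some Riemannian manifold. By the theorems of de Rham and Berger, there are decompositions
\begin{align*}
\R^n = V_0 \oplus V_1 \oplus \ldots \oplus V_k, \qquad H = H_1 \times \ldots \times H_k,
\end{align*}
where $H_i$ acts irreducibly on $V_i$ and trivially on the other summands, and each $H_i$ is of one of two types. It is of {\em Ricci flat type} if it is $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ in the standard representation. Otherwise it is of {\em symmetric type}, that is, it is the holonomy of a compact, simply connected, irreducible symmetric space $X_i$. For example, $SO(m)$, $U(m)$ and $Sp(m)Sp(1)$ correspond to $S^m$, $\CP^m$ and $\HP^m$.

Scale each $X_i$ so that its maximal sectional curvature is $1$, and let $X_H$ be the product of the $X_i$. If there is no factor of symmetric type, then $X_H$ is a point. Set
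\begin{align*}
\alpha(H) = \frac{n+2}{2n} \Big( n(n-1) - \scal(X_H) \Big).
\end{align*}
Lemma \ref{RicciConstants} makes this number explicit for every $H$.

\begin{maintheorem}
\label{MainHolonomy}
Let $H \subsetneq SO(n)$ be a holonomy representation. Let $(M,g)$ be a non-flat, not necessarily complete Riemannian manifold whose restricted holonomy is contained in $H$. Suppose that the curvature operator of the second kind is $\alpha$-nonnegative or $\alpha$-nonpositive.
\begin{enumerate}
\item We have $\alpha \geq \alpha(H)$.
\item If $\alpha=\alpha(H)<N$, then $M$ is locally a product $M' \times Y$, where $Y$ is Ricci flat or a point and $\dim M'=\dim X_H$. Unless $X_H=S^2$, the factor $M'$ is locally homothetic to $X_H$ or to its noncompact dual.
\end{enumerate}
Conversely, there are complete manifolds with restricted holonomy equal to $H$ whose curvature operators of the second kind are $\alpha(H)$-nonnegative, respectively $\alpha(H)$-nonpositive.
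\end{maintheorem}

For instance, $\alpha(SO(p) \times SO(n-p))=\frac{n+2}{n}p(n-p)$ and $\alpha(U(m))=\frac32(m^2-1)$ are Li's constants. The range of the theorems in \cite{NPWW,LiProducts} can be almost doubled at the cost of one additional group:

\begin{corollary*}
Let $n \geq 5$. If the curvature operator of the second kind of $(M,g)$ is $\alpha$-nonnegative or $\alpha$-nonpositive for some $\alpha<2n-\frac{8}{n}$, then $(M,g)$ is flat or its restricted holonomy is $SO(n)$ or $SO(n-1)$.
\end{corollary*}

This is optimal because of $S^2 \times S^{n-2}$. If products are excluded, the bound becomes quadratic in the dimension.

\begin{maintheorem}
\label{MainIrreducible}
Let $(M,g)$ be a locally irreducible Riemannian manifold of dimension $n \geq 4$ with $\alpha$-nonnegative or $\alpha$-nonpositive curvature operator of the second kind.
\begin{enumerate}
\item If $\alpha<\frac38(n^2-4)$, then the restricted holonomy is $SO(n)$, or it is $Sp(\frac n4)Sp(1)$ with $n \geq 8$, or $M$ is locally homothetic to one of
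\begin{align*}
SU(3), \ \ SU(6)/Sp(3), \ \ \OP^2, \ \ Sp(4)/Sp(2)Sp(2), \ \ E_6/F_4, \ \ SU(8)/Sp(4)
\end{align*}
or to one of their duals.
\item If $M$ is quaternion K\"ahler and $n \geq 8$, then $\alpha \geq \frac38(n+2)(n-4)$. In case of equality, $M$ is locally homothetic to $\HP^{n/4}$ or to its dual.
\end{enumerate}
In particular, if $n \neq 14,16,26$ and $\alpha<\frac38(n+2)(n-4)$, then the restricted holonomy is $SO(n)$.
\end{maintheorem}

The optimal constants for the last statement in dimensions $14$, $16$, $26$ are $56$, $54$, $182$. In the other even dimensions the optimal constant is $\frac38(n+2)(n-4)$ if $n \geq 8$ is divisible by four, and $\frac38(n^2-4)$ if not. In odd dimensions it can be read off from lemma \ref{RicciConstants}. \vspace{2mm}

In the Einstein case, the optimal constant is asymptotically twice the one in \cite{NPWW}. Set
\begin{align*}
\varepsilon(4)=\tfrac92, \quad \varepsilon(5)=\tfrac{35}{4}, \quad \varepsilon(8)=15, \quad \text{and} \quad \varepsilon(n)=3(n-2) \ \text{ for all other } n \geq 6.
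\end{align*}

\begin{maintheorem}
\label{MainEinstein}
Let $(M,g)$ be a not necessarily complete Einstein manifold of dimension $n \geq 4$ with $\varepsilon(n)$-nonnegative or $\varepsilon(n)$-nonpositive curvature operator of the second kind. Then $(M,g)$ is flat, has restricted holonomy $SO(n)$, or is locally homothetic to one of the following spaces or to its dual:
\begin{enumerate}
\item the Einstein product $S^2 \times S^{n-2}$ of round spheres, if $n \neq 4,5,8$,
\item $\CP^2$, $SU(3)/SO(3)$, $\CP^3$, $S^3 \times S^3$ or $\HP^2$.
\end{enumerate}
The curvature operators of the second kind of these spaces are $\alpha$-nonnegative if and only if $\alpha \geq \varepsilon(n)$.
\end{maintheorem}

For complete Einstein manifolds and a stronger assumption, with $\alpha \sim \frac{5n}{4}$, Li-Petersen \cite{LiPetersen} show that the sectional curvature is in fact constant. \vspace{2mm}

The holonomy theorem of \cite{NPWW} is the local counterpart of the theorem in \cite{NPW} that closed manifolds with $\frac{n+2}{2}$-nonnegative $\cR$ are flat or rational homology spheres. Our last result shows that the local and the global statement hold with the same optimal constant.

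\begin{maintheorem}
\label{MainBetti}
Let $(M,g)$ be a closed Riemannian manifold with $(n+\frac{n-2}{n})$-nonnegative curvature operator of the second kind. Then one of the following holds:
\begin{enumerate}
\item $b_p(M)=0$ for all $0<p<n$,
\item $M$ is flat,
\item the universal cover is $S^{n-1} \times \R$ with a product metric, where the sphere is round if $n \geq 4$,
\item $M$ is homothetic to $\CP^2$.
\end{enumerate}
If the curvature operator of the second kind is $(n+\frac{n-2}{n})$-positive at some point, then (a) holds.
\end{maintheorem}

Li \cite{LiFourHalf} conjectured that closed manifolds with $(n+\frac{n-2}{n})$-positive $\cR$ are diffeomorphic to spherical space forms. He proved this for $n \leq 4$ and showed that the Ricci curvature is positive in all dimensions. Theorem \ref{MainBetti} confirms the conjecture on the level of rational homology. It does not settle the diffeomorphism statement. Under this curvature assumption, the vanishing of $b_p$ was known for $5 \leq p \leq n-5$ in large dimensions by \cite[Theorem C]{NPW}. A vanishing theorem for a shifted version of $\cR$ is proved in \cite{LiPetersen}. \vspace{2mm}

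All proofs use the weight principle of \cite{NPW}. If $0 \leq W \leq \id$ has trace at least $\alpha$ and $\cR$ is $\alpha$-nonnegative, then $\tr(W\cR) \geq 0$. In \cite{NPWW} the weights come from a parallel form. We follow instead Li's idea \cite{LiKaehler,LiProducts} of testing $\cR$ against the eigenvectors of a model space, and combine it with Simons' averaging over the holonomy group \cite{Simons}.

What makes this work for all $H$ is that on a compact irreducible symmetric space $\cR$ has exactly one positive eigenvalue, namely the maximal sectional curvature. The spectra of these spaces have been computed case by case, see Bourguignon-Karcher \cite{BK}, Koiso \cite{Koiso} and Li-Petersen \cite{LiPetersen}. We give a proof of this one feature that does not use the classification. It yields a weight $W$ of trace $\alpha(H)$ with $\tr(W\cR)=0$ for every curvature tensor with holonomy in $H$.

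For Theorem \ref{MainBetti} we rewrite the Bochner formula of \cite{NPW} in terms of the variance of the action of symmetric tensors on a form. This uses that one curvature term can be represented by different weights, a freedom that Wink \cite{Wink} exploits for the usual curvature operator. As a result, harmonic $p$-forms with $p \leq \frac n2$ are parallel if $\cR$ is $\frac{3p(n-p)}{p+2}$-nonnegative. For fixed $p$ and large $n$ this doubles the constant in \cite{NPW}. \vspace{2mm}

\textit{Structure.} Section \ref{SectionWeights} contains the weight principle and its equality case. Section \ref{SectionSymmetric} treats irreducible symmetric spaces. In section \ref{SectionHolonomy} we construct the weights for reduced holonomy, and in section \ref{SectionForms} those for harmonic forms. Theorems \ref{MainHolonomy} - \ref{MainBetti} are proved in section \ref{SectionProofs}.

\section{Weighted sums of eigenvalues}
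\label{SectionWeights}

Let $R$ be an algebraic curvature tensor on an $n$-dimensional Euclidean vector space $(V,g)$ with orthonormal basis $e_1, \ldots, e_n$. Our sign is such that $K_{ij}=R_{ijij}$ is the sectional curvature. We identify symmetric tensors with self-adjoint endomorphisms and use $\langle S,T \rangle = \tr(ST)$. For $i \neq j$ let $E^{ij}=\frac{1}{\sqrt2}(e^i \otimes e^j+e^j \otimes e^i)$. For orthogonal subspaces $V',V''$, the span of the symmetric products of their elements is denoted by $V' \odot V''$. The definition of $\overline{R}$ gives
\begin{align}
\label{Entries}
\langle \overline{R}E^{ij},E^{ij} \rangle = K_{ij}, \qquad \langle \overline{R}S,S \rangle = -2\sum_{i<j}K_{ij}s_is_j \ \text{ for } S=\diag(s_1,\ldots,s_n),
\end{align}
as well as
\begin{align}
\label{Trace}
\overline{R}g=-\Ric, \qquad \tr \cR = \frac{n+2}{2n}\scal.
\end{align}
In particular, $\cR$ determines $R$. The first assertion of the next lemma is the weight principle \cite[Theorem 3.6]{NPW}.

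\begin{lemma}
\label{WeightPrinciple}
Suppose that $\cR$ is $\alpha$-nonnegative. Let $W$ be a self-adjoint operator on $S^2_0(V)$ with $0 \leq W \leq \id$ and $\tr W \geq \alpha$. Then $\tr(W\cR) \geq 0$. If $\tr(W\cR)=0$, then the following hold.
\begin{enumerate}
\item $\Sigma_\alpha(\cR)=0$, and there is $\kappa \geq 0$ such that $\cR S=\kappa S$ for all eigenvectors $S$ of $W$ with eigenvalue in the open interval $(0,1)$.
\item If $\tr W>\alpha$, then $\cR W=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=\lambda_{\lceil \alpha \rceil}$, which is nonnegative. Write $\cR-\kappa \id=B_+-B_-$, where $B_\pm \geq 0$ are the positive and negative parts. Then $\Sigma_\alpha(\cR)=\alpha \kappa-\tr B_-$, and hence
\begin{align*}
\tr(W\cR) = \Sigma_\alpha(\cR) + (\tr W-\alpha)\kappa + \tr(B_+W) + \tr(B_-(\id-W)).
\end{align*}
All four summands are nonnegative. If they vanish, then $B_+W=0$ and $B_-(\id-W)=0$, which gives (a). If also $\tr W>\alpha$, then $\kappa=0$ and $\tr B_-=0$. Thus $\cR=B_+$, and (b) follows.
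\end{proof}

\begin{remark}
\label{ScalarFlat}
Taking $W=\id$ we recover the fact that $R=0$ if $\scal=0$ and $\cR$ is $\alpha$-nonnegative for some $\alpha<N$.
\end{remark}

\section{Symmetric spaces}
\label{SectionSymmetric}

In this section $X$ is a compact, simply connected, irreducible symmetric space of dimension $n \geq 2$ with maximal sectional curvature $1$. We write $V$ for a tangent space, $H$ for the holonomy group, $\fh$ for its Lie algebra, $R_X$ for the curvature tensor and $\Ric=rg$. Since $X$ is Einstein, $\cR$ is the restriction of $\overline{R}$ to $S^2_0(V)$. As in Koiso's work \cite{Koiso}, we compute it with Casimir operators.

\begin{proposition}
\label{OnePositiveEigenvalue}
The only positive eigenvalue of $\overline{R}$ on $X$ is $1$. Its eigenspace $\cE$ lies in $S^2_0(V)$, and
\begin{align*}
\frac{n+2}{2}\, r \leq \dim \cE.
\end{align*}
The inequality is strict unless $X$ is a round sphere.
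\end{proposition}
\begin{proof}
The usual curvature operator of $X$ is nonnegative and $H$-invariant, with image $\fh$. Thus $R_{ijkl}=\sum_a (A_a)_{ij}(A_a)_{kl}$, where the skew-symmetric matrices $A_a$ form an orthonormal basis of $\fh$ for some invariant inner product. Consider the operator
\begin{align*}
\Omega=-\sum_a A_a \otimes A_a \ \text{ on } V \otimes V, \qquad (\Omega h)_{ij}=\sum_{k,l}R_{iklj}h_{kl}.
\end{align*}
On $S^2(V)$ it is $\overline{R}$. For skew-symmetric $h$ the Bianchi identity gives $(\Omega h)_{ij}=-\frac12 \sum R_{ijkl}h_{kl}$. Hence
\begin{align}
\label{OmegaOnForms}
\Omega \leq 0 \ \text{ on } \Lambda^2V, \qquad \Omega<0 \ \text{ on } \fh \subset \Lambda^2V.
\end{align}

The Casimir operator $-\sum_a A_a^2$ acts on an irreducible complex representation with highest weight $\lambda$ by $c(\lambda)=\langle \lambda,\lambda+2\varrho \rangle$, where $\varrho$ is half the sum of the positive roots of $\fh$. On $V$ it is the Ricci tensor, and on $V \otimes V$ it is $2r+2\Omega$. Let $U \subset V_\C$ be an irreducible summand, with highest weight $\mu \neq 0$ and highest weight vector $v$. Then $c(\mu)=r$, and $\Omega$ acts on a summand of $U \otimes U$ with highest weight $\lambda$ by $\frac12 c(\lambda)-c(\mu)$. On the summand generated by $v \otimes v$ this is $|\mu|^2>0$.

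We claim that $\Omega$ is negative on every other irreducible summand of $S^2U$. Let $\lambda \neq 2\mu$ be its highest weight. The module $U$ is generated from $v$ by the lowering operators $f_\beta$ of the simple roots $\beta$. Hence each weight $\nu \neq \mu$ of $U$ satisfies $\nu \leq \mu-\beta$ for some simple root $\beta$ with $f_\beta v \neq 0$. As $\lambda$ is a sum of two weights of $U$, we get $\lambda \leq 2\mu-\beta$ for such a $\beta$. The weight space of $2\mu-\beta$ in $S^2U$ is spanned by $f_\beta(v \otimes v)$, so $\lambda \neq 2\mu-\beta$. On the other hand, $v \wedge f_\beta v$ is a highest weight vector in $\Lambda^2U$. Thus $\lambda'=2\mu-\beta$ is dominant, and $c(\lambda') \leq 2c(\mu)$ by \eqref{OmegaOnForms}. The claim follows from
\begin{align*}
c(\lambda')-c(\lambda)=\langle \lambda'-\lambda,\lambda'+\lambda+2\varrho \rangle>0.
\end{align*}

If $V_\C=U$, then all eigenvalues of $\overline{R}$ other than $|\mu|^2$ are therefore negative. So either $\cR$ has a negative eigenvalue, or $\cR=|\mu|^2\id$ and $X$ is a sphere.

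If $V_\C \neq U$, then $H$ preserves an orthogonal complex structure $J$, and we may take $U$ to be its $i$-eigenspace. Then $S^2V_\C=S^2U \oplus S^2\overline{U} \oplus (U \odot \overline{U})$, and the first two summands are conjugate. The map $\id \otimes J$ commutes with $\Omega$ and carries $U \odot \overline{U}$ onto $U \wedge \overline{U} \supset \fh_\C$. By \eqref{OmegaOnForms}, $\overline{R}$ is nonpositive on $U \odot \overline{U}$ and has at least $\dim \fh$ negative eigenvalues there. One of them belongs to $g$. Hence $\cR$ has a negative eigenvalue unless $\dim \fh=1$, that is, $X=S^2$.

In both cases $|\mu|^2$ is the only positive eigenvalue. By \eqref{Entries} it is an upper bound for the sectional curvature. Since $\mu \neq 0$, the vector $v$ is isotropic, and we may write $v=e_1+ie_2$ with $e_1,e_2$ orthonormal. The imaginary part of $v \otimes v$ is a multiple of $E^{12}$, so $K_{12}=|\mu|^2$. This shows that $|\mu|^2=1$. Finally, $\cE$ is orthogonal to $g$ because $\overline{R}g=-rg$, and $\frac{n+2}{2}r=\tr \cR \leq \dim \cE$. This inequality is strict when $\cR$ has a negative eigenvalue.
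\end{proof}

For the holonomy $H$ of $X$ we have
\begin{align}
\label{AlphaIrreducible}
\alpha(H)=\frac{n+2}{2}(n-1-r).
\end{align}
The values of $r$ are known, cf. \cite{HelgasonSpheres,Liu}. We recall them in a convenient form. The dual Coxeter numbers $h^\vee$ of $SU(k)$, $Sp(k)$ and $Spin(k)$, $k \geq 5$ in the last case, are $k$, $k+1$ and $k-2$. Those of $G_2,F_4,E_6,E_7,E_8$ are $4,9,12,18,30$.

\begin{lemma}
\label{RicciConstants}
Either $X$ appears in the following table, or $X=G/K$ with $G$ simple and $r=\frac12 h^\vee(G) \leq \frac{n+2}{4}$. The numbers $m_\delta$ and $\ell$ are defined in the proof.
\begin{center}
\begin{tabular}{l|c|c|c|c}
$X$ & $n$ & $m_\delta$ & $\ell$ & $r$ \\ \hline
$S^n$, $n \geq 2$ & $n$ & $n-1$ & $0$ & $n-1$ \\
a simple group $G$ & $\dim G$ & $2$ & $4h^\vee-8$ & $h^\vee$ \\
$SU(2k)/Sp(k)$ & $(k-1)(2k+1)$ & $4$ & $8k-16$ & $2k$ \\
$Sp(p+q)/Sp(p)Sp(q)$ & $4pq$ & $3$ & $4(p+q-2)$ & $p+q+1$ \\
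$E_6/F_4$ & $26$ & $8$ & $16$ & $12$ \\
$\OP^2$ & $16$ & $7$ & $8$ & $9$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $\mathfrak{a} \subset V$ be a maximal abelian subspace. The nonzero eigenvalues of the Jacobi operator of a unit vector $a \in \mathfrak{a}$ are among the numbers $\beta(a)^2$, where $\beta$ runs through the positive restricted roots, counted with multiplicity $m_\beta$. Hence the maximal sectional curvature is $|\delta|^2$, where $\delta$ is the highest restricted root. In our normalization $|\delta|=1$, and $\langle \beta,\delta \rangle \in \{0,\frac12\}$ for all positive $\beta \neq \delta$. Let $\ell$ be the sum of the $m_\beta$ with $\langle \beta,\delta \rangle=\frac12$. Taking $a$ dual to $\delta$ gives
\begin{align*}
r=m_\delta+\frac{\ell}{4}, \qquad m_\delta+\ell \leq n-1.
\end{align*}
By \cite[Chapter X, Table VI]{HelgasonBook}, all spaces with $m_\delta>1$ are in our table, and the multiplicities listed there give the values of $m_\delta$ and $\ell$.

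If $m_\delta=1$, then $r \leq 1+\frac{n-2}{4}$. Extend $\mathfrak{a}$ to a Cartan subalgebra of the Lie algebra of $G$, with a compatible ordering. The highest root $\psi$ is the only root that restricts to $\delta$. It therefore vanishes on the complement of $\mathfrak{a}$, so $|\psi|=|\delta|$. In the metric given by the negative of the Killing form, $|\psi|^2=1/h^\vee(G)$ and $\Ric=\frac12 g$. Thus $r=\frac12 h^\vee(G)$.
\end{proof}

\begin{corollary}
\label{IrreducibleValues}
Let $H \subsetneq SO(n)$ be an irreducible holonomy representation.
\begin{enumerate}
\item We have $\alpha(H) \geq \frac38(n^2-4)$, unless $H=Sp(m)Sp(1)$ with $m \geq 2$, where $\alpha(H)=\frac38(n+2)(n-4)$, or $H$ is the holonomy of one of the following spaces.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
$X$ & $SU(3)$ & $\frac{SU(6)}{Sp(3)}$ & $\OP^2$ & $\frac{Sp(4)}{Sp(2)Sp(2)}$ & $\frac{E_6}{F_4}$ & $\frac{SU(8)}{Sp(4)}$ \\ \hline
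$n$ & $8$ & $14$ & $16$ & $16$ & $26$ & $27$ \\
$\alpha(H)$ & $20$ & $56$ & $54$ & $90$ & $182$ & $261$
\end{tabular}
\end{center}
\item We have $\alpha(H) \geq \varepsilon(n)$. Equality holds precisely for the holonomies of $\CP^2$, $SU(3)/SO(3)$, $\CP^3$ and $\HP^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $H$ is of Ricci flat type, then $\alpha(H)=N$ exceeds both bounds. So let $H$ be the holonomy of $X \neq S^n$.

(a) By \eqref{AlphaIrreducible}, $\alpha(H)<\frac38(n^2-4)$ is equivalent to $4r>n+2$. This can only happen in the table of lemma \ref{RicciConstants}. For $SU(2k)/Sp(k)$ with $k \geq 3$ it says that $2k^2-9k+1<0$, so $k=3,4$. For $Sp(p+q)/Sp(p)Sp(q)$ it says that $(p-1)(q-1) \leq 1$. Among the groups other than $SU(2)=S^3$ it holds only for $SU(3)$. The values of $\alpha(H)$ follow from \eqref{AlphaIrreducible}.

(b) For $n \leq 6$ the possible spaces are $\CP^2$, $SU(3)/SO(3)$, $\CP^3$ and $SO(5)/SO(2)SO(3)$. They have $r=\frac32,\frac32,2,\frac32$ and $\alpha(H)=\frac92,\frac{35}{4},12,14$. For $n \geq 7$ we have $\frac38(n^2-4)>3(n-2)$. The exceptions in (a) also satisfy $\alpha(H)>3(n-2)$, apart from $\HP^2$, for which $\alpha(H)=15$.
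\end{proof}

\section{Curvature tensors with reduced holonomy}
\label{SectionHolonomy}

For a holonomy representation $H \subset SO(V)$, let $\cK(H)$ be the space of algebraic curvature tensors with values in $\fh$. The decomposition $H=H_1 \times \ldots \times H_k$ and the compactness of $H$ do not require completeness, see \cite[Chapter IV, Section 5]{KN}. Neither does the classification of the factors \cite{Berger,Simons}, which only uses that $\fh_i$ is spanned by the values of tensors in $\cK(H_i)$. The Bianchi identity shows that
\begin{align*}
\cK(H)=\cK(H_1) \oplus \ldots \oplus \cK(H_k).
\end{align*}
If $R=R_1+\ldots+R_k$ accordingly, then $\overline{R}$ agrees with $\overline{R}_i$ on $S^2(V_i)$. It vanishes on $S^2(V_0)$ and on $V_i \odot V_j$ for $i \neq j$.

We use the following standard facts for irreducible $H$, cf. \cite[Chapters 10 and 14]{Besse}.
\begin{itemize}
\item[(F1)] If $H$ is of Ricci flat type, then all tensors in $\cK(H)$ are Ricci flat.
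\item[(F2)] $\cK(Sp(m)Sp(1))=\R R_{\HP^m} \oplus \cK(Sp(m))$ for $m \geq 2$, see \cite{Alekseevskii}.
\item[(F3)] If $H$ is the holonomy of $X \neq S^m,\CP^m,\HP^m$, then $\cK(H)=\R R_X$. This is due to Simons \cite{Simons} in higher rank and to Alekseevskii \cite{Alekseevskii} for $\OP^2$.
\end{itemize}

\begin{lemma}
\label{Averaging}
Let $X$, $H$, $r$ and $\cE$ be as in section \ref{SectionSymmetric} and let $R \in \cK(H)$.
\begin{enumerate}
\item $\tr(\pr_{\cE} \cR)=\frac{\dim \cE}{nr} \scal(R)$.
\item If $\langle \cR S,S \rangle=\kappa |S|^2$ for all $S \in \cE$, then $R=\kappa R_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sides are linear and $H$-invariant in $R$. After averaging over $H$ we may assume that $R$ is invariant. Then $R-\frac{\scal(R)}{nr}R_X$ is an invariant element of $\cK(H)$, so it is the curvature tensor of a symmetric space. It is Einstein by irreducibility and scalar flat, hence zero. For $R_X$ the formula is clear.

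(b) Subtracting $\kappa R_X$, we may assume that $\kappa=0$. Then $\scal(R)=0$ by (a), which suffices in the situation of (F3). If $e_1,e_2$ span a plane of curvature $1$ in $X$, then $E^{12} \in \cE$, because $1$ is the largest eigenvalue. So the sectional curvature of $R$ vanishes on all these planes. For $X=S^m$ this gives $R=0$. For $X=\CP^m$, the tensor $R$ is K\"ahler with zero holomorphic sectional curvature, so $R=0$. For $X=\HP^m$ with $m \geq 2$, (F2) shows that $R \in \cK(Sp(m))$. Thus $R$ is K\"ahler for any of the quaternionic complex structures $J$. The planes spanned by $x$ and $Jx$ have curvature $1$ in $\HP^m$, and again $R=0$.
\end{proof}

Now let $H \subsetneq SO(n)$ be any holonomy representation. Let $I$ be the set of indices of its factors of symmetric type. For $i \in I$ let $n_i$, $r_i$ and $\cE_i \subset S^2_0(V_i)$ belong to $X_i$, so that $\scal(X_H)=\sum_{i \in I} n_ir_i$. Define an operator on $S^2_0(V)$ by
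\begin{align*}
W_H=\id-\sum_{i \in I}\theta_i \pr_{\cE_i}, \qquad \theta_i=\frac{n+2}{2n} \cdot \frac{n_ir_i}{\dim \cE_i}.
\end{align*}

\begin{proposition}
\label{HolonomyWeight}
We have $0<\theta_i<1$ for all $i \in I$, $\tr W_H=\alpha(H)$, and $\tr(W_H\cR)=0$ for all $R \in \cK(H)$.
\end{proposition}
\begin{proof}
By $n_i \leq n$ and proposition \ref{OnePositiveEigenvalue},
\begin{align*}
\theta_i \leq \frac{n_i+2}{2n_i} \cdot \frac{n_ir_i}{\dim \cE_i} \leq 1.
\end{align*}
The first inequality is strict if $n_i<n$. If $n_i=n$, then $X_i$ is not a sphere and the second one is strict. Next, $\tr W_H=N-\frac{n+2}{2n}\scal(X_H)=\alpha(H)$. Finally, lemma \ref{Averaging} (a), (F1) and \eqref{Trace} give
\begin{align*}
\sum_{i \in I}\theta_i \tr(\pr_{\cE_i}\cR)=\frac{n+2}{2n}\sum_{i \in I}\scal(R_i)=\frac{n+2}{2n}\scal(R)=\tr \cR. \qquad \qedhere
\end{align*}
\end{proof}

\begin{example}
\label{Models}
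For each factor $H_i$ of Ricci flat type choose a compact manifold with holonomy $H_i$, see \cite{Joyce}. Let $Y$ be the product of these manifolds and of a flat torus of dimension $\dim V_0$. Scale $Y$ so that the eigenvalues of its operator $\overline{R}$ lie in $[-1,1]$. Then $X_H \times Y$ has restricted holonomy $H$.

By proposition \ref{OnePositiveEigenvalue}, $\cR \leq \id$ on this space, and $\cR=\id$ on $\bigoplus_{i \in I} \cE_i$. This subspace has dimension at least $s=\sum_{i \in I} \theta_i \dim \cE_i$, and $s=N-\alpha(H)=\tr \cR$. The eigenvalues omitted from $\Sigma_{\alpha(H)}(\cR)$ have total weight $s$, and they all equal $1$. Hence
\begin{align*}
\Sigma_{\alpha(H)}(\cR)=\tr \cR-s=0.
\end{align*}
If $X_H$ is replaced by its noncompact dual, the same argument applies to $-\cR$.
\end{example}

\begin{lemma}
\label{SecondGap}
Let $n \geq 4$ and let $H \subsetneq SO(n)$ be a holonomy representation. If $H=SO(n-1)$, or if $n=4$ and $H=U(2)$, then $\alpha(H)=n+\frac{n-2}{n}$. Otherwise $\alpha(H) \geq 2n-\frac8n$.
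\end{lemma}
\begin{proof}
The first claim follows from $\scal(S^{n-1})=(n-1)(n-2)$ and $\scal(\CP^2)=6$. Set $D_n(H)=n(n-1)-\scal(X_H)$. The second claim says that $D_n(H) \geq 4(n-2)$.

Suppose that $H$ preserves a subspace of dimension $p$ with $2 \leq p \leq n-2$. Since $r_i \leq n_i-1$, we have $\scal(X_H) \leq p(p-1)+(n-p)(n-p-1)$. So $D_n(H) \geq 2p(n-p) \geq 4(n-2)$.

Suppose that $H$ is irreducible. If $n \geq 5$, then $\alpha(H) \geq \varepsilon(n) \geq 2n-\frac8n$ by corollary \ref{IrreducibleValues}. If $n=4$ and $H \neq U(2)$, then $H=SU(2)$ and $D_4(H)=12$.

In the remaining case $H$ fixes a line and is a proper irreducible subgroup of $SO(m)$, where $m=n-1 \geq 4$. Then $D_n(H)=2m+D_m(H)$. By the irreducible case, $D_m(H) \geq 4(m-2)$ for $m \geq 5$ and $D_4(H) \geq 6$. In either case $D_n(H) \geq 4(m-1)$.
\end{proof}

For Einstein products there is a weight with larger trace.

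\begin{proposition}
\label{EinsteinWeight}
Let $V=V' \oplus V''$ be an orthogonal decomposition with $2 \leq p=\dim V' \leq q=\dim V''$. Let $R=R'+R''$ be a nonzero product curvature tensor with $\Ric=\rho g$. If $\cR$ is $\alpha$-nonnegative, then $\alpha \geq (p+1)q$. In case of equality, $R''$ has constant sectional curvature.
\end{proposition}
\begin{proof}
Let $Z$ be a trace-free linear combination of $g_{|V'}$ and $g_{|V''}$ of unit length. Then
\begin{align*}
S^2_0(V)=\R Z \oplus (V' \odot V'') \oplus S^2_0(V'') \oplus S^2_0(V').
\end{align*}
Let $W$ act on these four summands by $1$, $1$, $\frac{2}{q+2}$ and $0$. Its trace is $1+pq+(q-1)=(p+1)q<N$. By \eqref{Trace} we have $\cR Z=-\rho Z$, and the trace of $\cR$ on $S^2_0(V'')$ is $\frac{q+2}{2}\rho$. Since $\cR$ vanishes on $V' \odot V''$, it follows that $\tr(W\cR)=0$.

If $\alpha<(p+1)q$, then lemma \ref{WeightPrinciple} (b) gives $\cR Z=0$. Hence $\rho=0$, and $R=0$ by remark \ref{ScalarFlat}. If $\alpha=(p+1)q$, then $\cR$ is a multiple of the identity on $S^2_0(V'')$ by lemma \ref{WeightPrinciple} (a).
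\end{proof}

\begin{example}
\label{EinsteinSpheres}
On the Einstein product $S^p \times S^q$ with $2 \leq p \leq q$, the eigenvalues of $\cR$ on the four summands above are $-\rho < 0 < \frac{\rho}{q-1} \leq \frac{\rho}{p-1}$. The third summand has dimension at least $q-1$. Thus $\Sigma_{(p+1)q}(\cR)=0$.
\end{example}

\section{Harmonic forms}
\label{SectionForms}

Let $1 \leq p \leq \frac n2$ and let $\omega$ be a $p$-form on $V$ with $|\omega|=1$. We use the norm for which the forms $e^{i_1} \wedge \ldots \wedge e^{i_p}$ are orthonormal. A symmetric tensor $S$ acts on forms as a derivation, $\omega \mapsto S\omega$. Let $\{S_a\}$ be an orthonormal eigenbasis of $\overline{R}$ on $S^2(V)$ with eigenvalues $\overline{\lambda}_a$. By \cite[Proposition 2.4]{NPW}, the curvature term in the Bochner formula satisfies
\begin{align}
\label{NPWFormula}
\frac32 \langle \Ric_L(\omega),\omega \rangle = \sum_a \overline{\lambda}_a |S_a\omega|^2 + \langle \Ric \omega,\omega \rangle,
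\end{align}
where the Ricci tensor also acts as a derivation.

Define $\gamma \in S^2(V)$ by $\langle \gamma,S \rangle=\langle S\omega,\omega \rangle$, and choose the basis $e_1,\ldots,e_n$ to diagonalize $\gamma$. The eigenvalues $\gamma_i=|i_{e_i}\omega|^2$ lie in $[0,1]$, and so do the numbers
\begin{align*}
c_{ij}=\gamma_i(1-\gamma_j)+\gamma_j(1-\gamma_i).
\end{align*}
Define a self-adjoint operator $W_\omega \geq 0$ on $S^2(V)$ by
\begin{align*}
\langle W_\omega S,S \rangle=\Var(S)+\sum_{i<j}c_{ij}\langle S,E^{ij} \rangle^2, \qquad \Var(S)=|S\omega|^2-\langle S\omega,\omega \rangle^2.
\end{align*}
Since $g\omega=p\omega$, we have $W_\omega g=0$. So we may view $W_\omega$ as an operator on $S^2_0(V)$.

\begin{proposition}
\label{FormWeight}
We have
\begin{align*}
\frac32 \langle \Ric_L(\omega),\omega \rangle=\tr(W_\omega \cR), \qquad \tr W_\omega=\frac32 p(n-p), \qquad 0 \leq W_\omega \leq \frac{p+2}{2}\id.
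\end{align*}
In particular, $\Ric_L \geq 0$ on $p$-forms if $\cR$ is $\frac{3p(n-p)}{p+2}$-nonnegative.
\end{proposition}
\begin{proof}
Insert $|S_a\omega|^2=\Var(S_a)+\langle \gamma,S_a \rangle^2$ into \eqref{NPWFormula} and use \eqref{Entries}. This gives
\begin{align*}
\frac32 \langle \Ric_L(\omega),\omega \rangle
&= \sum_a \overline{\lambda}_a \Var(S_a)+\langle \overline{R}\gamma,\gamma \rangle+\langle \Ric,\gamma \rangle \\
&= \sum_a \overline{\lambda}_a \Var(S_a)+\sum_{i<j}K_{ij}(\gamma_i+\gamma_j-2\gamma_i\gamma_j) = \tr(W_\omega \overline{R}).
\end{align*}
This equals $\tr(W_\omega \cR)$ because $W_\omega g=0$. On the unit sphere, $\cR=\id$ and $\Ric_L=p(n-p)$, which yields the trace of $W_\omega$.

Let $S$ have eigenvalues $s_1 \leq \ldots \leq s_n$. Its eigenvalues on $p$-forms lie in an interval of length
\begin{align*}
L=(s_{n-p+1}+\ldots+s_n)-(s_1+\ldots+s_p) \leq \sqrt{2p}\,|S|.
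\end{align*}
If $t$ is the midpoint of this interval, then
\begin{align}
\label{VarianceBound}
\Var(S) \leq |S\omega-t\omega|^2 \leq \frac{L^2}{4} \leq \frac p2 |S|^2.
\end{align}
Together with $c_{ij} \leq 1$ this proves the upper bound. The last claim is lemma \ref{WeightPrinciple} for $\frac{2}{p+2}W_\omega$.
\end{proof}

For $2$-forms the normal form gives a better estimate, which we need in low dimensions.

\begin{lemma}
\label{TwoForms}
$\Ric_L \geq 0$ on $2$-forms if $\cR$ is $\frac{24}{13}(n-2)$-nonnegative, or if $n=5$ and $\cR$ is $6$-nonnegative.
\end{lemma}
\begin{proof}
Write $\omega=\sum_{s \geq 1} a_s\omega_s$ with $\omega_s=e^{2s-1} \wedge e^{2s}$, $a_s \geq 0$ and $\sum a_s^2=1$. Let $P_s$ be the span of $e_{2s-1}$ and $e_{2s}$. If $n$ is odd, set $P_0=\R e_n$, $a_0=0$ and $\omega_0=0$. Then $\gamma=a_s^2 \id$ on $P_s$. Consider
\begin{align*}
S^2(V)=\bigoplus_{s<t}(P_s \odot P_t) \oplus \bigoplus_s S^2_0(P_s) \oplus \mathcal{D},
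\end{align*}
where $\mathcal{D}$ is spanned by the $g_{|P_s}$. The map $S \mapsto S\omega$ sends these summands into $P_s \wedge P_t$, to zero, and into the span of the $\omega_s$, respectively. Each $E^{ij}$ lies in one summand of the first two kinds. Therefore $W_\omega$ preserves the decomposition.

For $S \in P_s \odot P_t$ we have $S\omega=a_sS\omega_s+a_tS\omega_t$ and $|S\omega_s|^2,|S\omega_t|^2 \leq \frac12|S|^2$. With $u=a_sa_t$, the eigenvalues of $W_\omega$ on $P_s \odot P_t$ are thus at most
\begin{align}
\label{BlockBound}
\frac12(a_s+a_t)^2+a_s^2+a_t^2-2u^2 \leq \frac32+u-2u^2 \leq \frac{13}{8}.
\end{align}
On $S^2_0(P_s)$ they are at most $2a_s^2(1-a_s^2) \leq \frac12$. On $\mathcal{D}$ they are at most $1$ by \eqref{VarianceBound}. Since $\tr W_\omega=3(n-2)$, lemma \ref{WeightPrinciple} gives the first claim.

Now let $n=5$. Set $Z=\frac12\diag(1,1,-1,-1,0) \in \mathcal{D}$ and
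\begin{align*}
B=2\pr_{\R Z}+\pr_{\R E^{12}}+\pr_{\R E^{34}}-\pr_{P_1 \odot P_2}.
\end{align*}
Then $\tr B=0$, and \eqref{Entries} shows that $\tr(B\cR)=0$ for every curvature tensor. So we may replace $W_\omega$ by $W'=W_\omega+\frac18 B$. On $P_1 \odot P_2$ the eigenvalues of $W_\omega$ are at least $1-2u^2 \geq \frac12$. Hence those of $W'$ lie in $[\frac38,\frac32]$. On $P_0 \odot P_s$ the bound \eqref{BlockBound} is $\frac32$, as $u=0$. On $S^2_0(P_s)$ and $\mathcal{D}$ the eigenvalues of $W'$ lie in $[0,\frac58]$ and $[0,\frac54]$. Thus $0 \leq W' \leq \frac32 \id$ and $\tr W'=9$, and the second claim follows.
\end{proof}

\begin{proposition}
\label{HarmonicParallel}
On a closed manifold with $(n+\frac{n-2}{n})$-nonnegative curvature operator of the second kind, all harmonic forms are parallel.
\end{proposition}
\begin{proof}
After passing to the orientation cover and applying the Hodge star, it suffices to consider degrees $1 \leq p \leq \frac n2$. By the Bochner technique, harmonic $p$-forms are parallel if $\Ric_L \geq 0$ on $p$-forms. Note that $n+\frac{n-2}{n}<n+1$.

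For $p=1$ we use Li's theorem \cite{LiFourHalf} that the assumption implies $\Ric \geq 0$.

For $p=2$ and $n \geq 5$, lemma \ref{TwoForms} applies, because $\frac{24}{13}(n-2) \geq n+1$ for $n \geq 6$.

Let $n \geq 8$ and $3 \leq p \leq \frac{n-1}{2}$. The function $f(p)=\frac{3p(n-p)}{p+2}$ is concave, and
\begin{align*}
f(3)=\tfrac95(n-3) \geq n+1 \ \text{ for } n \geq 8, \qquad f(\tfrac{n-1}{2})=\tfrac{3(n-1)}{2(n+3)}(n+1) \geq n+1 \ \text{ for } n \geq 9.
\end{align*}
For $n=8$ only $p=3$ occurs. So $f(p) \geq n+1$, and proposition \ref{FormWeight} applies.

The remaining cases are $p=\frac n2$ and $(n,p)=(7,3)$. By \cite[Theorem C (c)]{NPW}, harmonic $p$-forms are parallel if $\cR$ is $C_p(n)$-nonnegative, where
\begin{align*}
C_p(n)=\frac32 \cdot \frac{n(n+2)p(n-p)}{n^2p-np^2-2np+2n^2+2n-4p}.
\end{align*}
We have $C_3(7)=\frac{567}{71}>\frac{54}{7}$. Moreover, $C_{n/2}(n)=\frac{3n(n+2)}{2(n+4)} \geq \frac{(n-1)(n+2)}{n}$, since this is equivalent to $(n-2)(n-4) \geq 0$.
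\end{proof}

\section{Proofs of the main Theorems}
\label{SectionProofs}

The results of sections \ref{SectionWeights} and \ref{SectionHolonomy} are algebraic and apply to $-R$ as well as to $R$. We therefore only write out the nonnegative case. In the nonpositive case the model spaces are replaced by their duals. \vspace{2mm}

\textit{Proof of Theorem \ref{MainHolonomy}.} By parallel transport from a base point, the curvature tensor at any point of $M$ is identified with an element $R \in \cK(H)$. By proposition \ref{HolonomyWeight}, $0<W_H \leq \id$, $\tr W_H=\alpha(H)$ and $\tr(W_H\cR)=0$.

If $\alpha<\alpha(H)$, then lemma \ref{WeightPrinciple} (b) gives $\cR W_H=0$. As $W_H$ is invertible, $M$ is flat. This proves (a).

Let $\alpha=\alpha(H)<N$, so that $I \neq \emptyset$. The $V_i$ define parallel distributions near any point, and $M$ splits locally into corresponding factors $M_i$. Let $M'$ be the product of the $M_i$ with $i \in I$ and let $Y$ be the product of the others. By (F1), $Y$ is Ricci flat. For $i \in I$, $W_H$ acts on $\cE_i$ by $1-\theta_i \in (0,1)$. By lemmas \ref{WeightPrinciple} (a) and \ref{Averaging} (b), there is a function $\kappa \geq 0$ on $M$ such that
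\begin{align*}
R_i=\kappa R_{X_i} \quad \text{for all } i \in I.
\end{align*}
In particular, $M_i$ has Ricci tensor $\kappa r_i g$, so locally $\kappa$ is a function on $M_i$ alone. If $I$ has at least two elements, $\kappa$ is therefore constant. If $I=\{i\}$ and $n_i \geq 3$, it is constant by Schur's lemma. The constant is not zero, since otherwise $M$ would be scalar flat and hence flat by remark \ref{ScalarFlat}. The tensor $R_{X_H}$ is $H$-invariant and thus parallel. So $M'$ is locally symmetric with curvature tensor $\kappa R_{X_H}$, and (b) follows.

The converse is example \ref{Models}. $\hfill \Box$ \vspace{2mm}

The corollary in the introduction follows from Theorem \ref{MainHolonomy} (a) and lemma \ref{SecondGap}. \vspace{2mm}

\textit{Proof of Theorem \ref{MainIrreducible}.} Note that $M$ is not flat. Suppose that its restricted holonomy $H$ is not $SO(n)$ and that $\alpha<\frac38(n^2-4)$. Since $\alpha(H) \leq \alpha$ by Theorem \ref{MainHolonomy}, $H$ is one of the exceptions in corollary \ref{IrreducibleValues} (a). If it belongs to one of the six spaces $X$ listed there, then $R=\kappa R_X$ by (F3), and $\kappa$ is a nonzero constant by Schur's lemma. This proves (a).

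Part (b) is Theorem \ref{MainHolonomy} for $Sp(\frac n4)Sp(1)$. For the last statement, observe that among the six spaces only those of dimensions $14$, $16$ and $26$ can have $\alpha(H)<\frac38(n+2)(n-4)$. $\hfill \Box$ \vspace{2mm}

\textit{Proof of Theorem \ref{MainEinstein}.} Suppose that $M$ is not flat and has restricted holonomy $H \neq SO(n)$. As $\varepsilon(n) \leq 3(n-2)<N$, the Einstein constant is nonzero by remark \ref{ScalarFlat}.

If $H$ is irreducible, then $\varepsilon(n) \leq \alpha(H) \leq \varepsilon(n)$ by corollary \ref{IrreducibleValues} (b) and Theorem \ref{MainHolonomy} (a). By the equality cases of these two results, $M$ is locally homothetic to $\CP^2$, $SU(3)/SO(3)$, $\CP^3$ or $\HP^2$.

If $H$ is reducible, then $M$ is locally a product of Einstein manifolds of dimensions $p \leq q$. Here $p \geq 2$, since the Einstein constant is nonzero. Proposition \ref{EinsteinWeight} gives
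\begin{align*}
\varepsilon(n) \geq (p+1)q=3(n-2)+(p-2)(q-3) \geq 3(n-2) \geq \varepsilon(n).
\end{align*}
Hence $n \neq 4,5,8$, either $p=2$ or $p=q=3$, and the second factor has constant curvature. So does the first, being Einstein of dimension at most three. Thus $M$ is locally homothetic to $S^2 \times S^{n-2}$ or $S^3 \times S^3$.

All listed spaces are $\varepsilon(n)$-nonnegative by examples \ref{Models} and \ref{EinsteinSpheres}. By Theorem \ref{MainHolonomy} (a) and proposition \ref{EinsteinWeight}, they are not $\alpha$-nonnegative for any smaller $\alpha$. $\hfill \Box$ \vspace{2mm}

\textit{Proof of Theorem \ref{MainBetti}.} Set $\alpha=n+\frac{n-2}{n}$. Suppose that $M$ is not flat and that $b_p(M) \neq 0$ for some $0<p<n$. By proposition \ref{HarmonicParallel} there is a nonzero parallel $p$-form. So the restricted holonomy $H$ is not $SO(n)$, and $\alpha(H) \leq \alpha$ by Theorem \ref{MainHolonomy}. For $n \geq 4$ we have $\alpha<2n-\frac8n$, and lemma \ref{SecondGap} shows that $H=SO(n-1)$, or $n=4$ and $H=U(2)$. For $n=3$ the only possibility is $H=SO(2)$. In all cases $\alpha=\alpha(H)$, so Theorem \ref{MainHolonomy} (b) applies.

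If $H=U(2)$, then $M$ is covered by $\CP^2$, up to scale. Every diffeomorphism of $\CP^2$ has a fixed point, so (d) holds. If $H=SO(n-1)$, then the universal cover splits as $M' \times \R$ with $M'$ complete and simply connected. For $n \geq 4$, $M'$ has constant positive curvature. For $n=3$, $M'$ is a non-flat surface of nonnegative curvature. It is compact by the Cheeger-Gromoll splitting theorem, hence diffeomorphic to $S^2$. So (c) holds.

Finally, in these cases $\Sigma_\alpha(\cR)=0$ at every point, by proposition \ref{HolonomyWeight} and lemma \ref{WeightPrinciple} (a). The same is true if $M$ is flat. Thus $\alpha$-positivity at one point implies (a). $\hfill \Box$

\end{document}
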